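\documentclass[12pt, reqno]{amsart}

\usepackage{xcolor,cite,mathtools}
\usepackage{amssymb,amsmath,amsthm}
\RequirePackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title[A short proof of two-time decorrelation]{A short proof of two-time spatial
decorrelation for the flat KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

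\begin{abstract}
  Chen and Pu proved that the covariance of the flat KPZ fixed point at two
  space-time points decays cubic-exponentially in their spatial distance. We
  give a short proof of their theorem, in the stronger form
  \[
    0\le\Cov(\h(t,x),\h(s,0))
    \le C(st)^{1/3}\exp\left\{-\frac{|x|^3}{24(s+t)^2}\right\}
  \]
  with a universal constant $C$. The proof needs no mixing estimate and no
  localization of geodesics. Harris's inequality reduces the problem to the
  largest total weight of two paths with a common starting point, and two
  opposite linear tilts bound this weight by flat heights. The only estimate
  taken from the literature is the tail of the GOE Tracy--Widom law.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

One-dimensional growth models in the Kardar--Parisi--Zhang (KPZ) class are
expected to share a single limit under the $1:2:3$ scaling of height, space and
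time. This limit is the KPZ fixed point $\{\h(t,x):t>0,\ x\in\R\}$ of Matetski,
Quastel and Remenik \cite{MQR}. It can be expressed through the directed
landscape $\Lcal$, which Dauvergne, Ortmann and Vir\'ag \cite{DOV} obtained as
the limit of Brownian last passage percolation.

We take the initial profile to be identically zero and ask how quickly heights
at distant points decorrelate. At equal times this is a question about the
Airy$_1$ process, and it was answered by Basu, Busani and Ferrari
\cite[Theorem~1.1]{BBF}. In the present normalization, their result gives
\begin{equation}\label{E:BBF}
  \Cov(\h(t,x),\h(t,0))
  =\exp\left\{-\left(\frac43+o(1)\right)\frac{|x|^3}{(2t)^2}\right\},
  \qquad |x|\to\infty.
\end{equation}
For arbitrary times $s,t>0$, Chen and Pu \cite[Theorem~1.1]{CP} found constants
$C(s,t)$ and $c(s,t)>0$ such that
\begin{equation}\label{E:CP}
  \big|\Cov(\h(t,x),\h(s,0))\big|\le C(s,t)\exp\{-c(s,t)|x|^3\},
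  \qquad |x|\ge1.
\end{equation}
Their proof has two parts. One is an $\alpha$-mixing bound for the Airy$_1$
process, derived from the estimates on lattice geodesics in \cite{BB}. The
other is a localization bound, uniform in the starting point, for the position
of a landscape geodesic at an intermediate time.

The purpose of this paper is to prove \eqref{E:CP} without either ingredient.
The argument also makes the dependence on the two times explicit.

\begin{theorem}[Uniform two-time decorrelation]\label{T:main}
  There is a universal constant $C$ such that, for all $s,t>0$ and $x\in\R$,
  \begin{equation}\label{E:main}
    0\le\Cov(\h(t,x),\h(s,0))
    \le C(st)^{1/3}\exp\left\{-\frac{|x|^3}{24(s+t)^2}\right\}.
  \end{equation}
\end{theorem}

Theorem~\ref{T:main} contains \eqref{E:CP}. It also shows that the constants in
the scaled version of \eqref{E:CP}, which in \cite{CP} depend on $s/t$, can be
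chosen independently of this ratio. Chen and Pu go on to deduce from
\eqref{E:CP} a multi-time central limit theorem for spatial averages
\cite[Theorem~1.2]{CP}. That deduction is unaffected, and we do not repeat it.

Several other works concern spatial dependence in the KPZ class. For the
Airy$_2$ process the covariance decays only polynomially \cite{Widom}, and for
the KPZ equation see \cite{GP,CJ}. Himwich and Parekh \cite[Section~3]{HP} prove
a spatial mixing property of the directed landscape by coupling it with
independent copies through a lattice model. Gu, Quastel and Xian \cite{GQX} and
Zhang \cite{Zhang} recently showed that minus the spatial derivative of the flat
equal-time covariance is the probability that two geodesics coalesce. Their
proofs use Gaussian integration by parts and the convergence of coalescence
probabilities. We use an inequality in the same spirit, which is cruder but
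holds at any two times and involves only passage values.

To describe it, fix $s,t>0$ and $x\in\R$, and put
\begin{equation}\label{E:FGM}
  \begin{gathered}
    F\coloneqq\sup_{z\in\R}\Lcal(z,0;x,t),\qquad
    G\coloneqq\sup_{z\in\R}\Lcal(z,0;0,s),\\
    M\coloneqq\sup_{z\in\R}\{\Lcal(z,0;x,t)+\Lcal(z,0;0,s)\}.
  \end{gathered}
\end{equation}
Then $F=\h(t,x)$ and $G=\h(s,0)$, while $M$ is the best total weight when the
two paths must start at the same point. The proof consists of two observations.
The first is that, for all $a,b\in\R$,
\begin{equation}\label{E:key}
  0\le\Prob(F>a,\,G>b)-\Prob(F>a)\Prob(G>b)\le\Prob(M>a+b).
\end{equation}
The reason is that disjoint paths contribute at most the product of the two
probabilities, and paths that meet can be given a common starting point at no
loss of weight. The second is that
\begin{equation}\label{E:cost}
  M\le F'+G'-\frac{x^2}{s+t},
  \qquad\text{where } F'\overset{\mathrm d}=F,\quad G'\overset{\mathrm d}=G.
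\end{equation}
This follows by adding a linear function of $z$ to one summand in $M$ and
subtracting it from the other. A height fluctuation of order $x^2$ has
probability at most $C\exp\{-c|x|^3\}$, so integration over $a$ and $b$ gives
the theorem.

The closest precedent for this argument is \cite{BBF}. The upper bound there
separates disjoint from intersecting geodesics and treats the former with the
van den Berg--Kesten (BK) inequality \cite{BK}. The lower bound there uses
Hoeffding's identity and positive association. We borrow all of these ideas.
Completing a square in order to compare an Airy supremum with the GOE law is
also a known device; see Ferrari and Vet\H{o} \cite[Section~2]{FV}, and the
linear tilt in \cite[Section~3]{Zhang}. Our contribution is to pass through the
single variable $M$, which removes the need to know where any geodesic goes.

\begin{remark}[The sharp constant]
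  The constant $1/24$ is not optimal: by \eqref{E:BBF}, the correct one at
  $s=t$ is $4/3$. We do not determine the sharp constant for $s\ne t$, a problem
  raised in \cite[Remark~1.3]{CP}.
\end{remark}

Section~\ref{S:inputs} states the known results that we use. We prove
\eqref{E:key} in Section~\ref{S:decoupling} and \eqref{E:cost} in
Section~\ref{S:cost}. Section~\ref{S:proof} completes the proof of
Theorem~\ref{T:main}.

\section{KPZ fixed point, directed landscape and last passage}\label{S:inputs}

The directed landscape is a random continuous function $\Lcal(z,r';y,r)$ of
$z,y\in\R$ and $r'<r$ \cite[Definition~10.1]{DOV}. As in \cite{CP}, we realize
the flat KPZ fixed point, jointly in space and time, by the variational formula
of \cite[Corollary~4.2]{NQR}:
\[
  \h(r,y)=\sup_{z\in\R}\Lcal(z,0;y,r),\qquad r>0,\ y\in\R.
\]
We need three facts about these objects.

\medskip
\noindent\textbf{(I) Last passage approximation} \cite[Theorem~1.5]{DOV}.
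Let $B_0,B_1,\ldots$ be independent standard two-sided Brownian motions. For
$z,y\in\R$, $r>0$ and large $n$, put $k=\floor{rn}$ and
\begin{equation}\label{E:BLPP}
  \begin{aligned}
    \Lcal_n(z;y,r)\coloneqq{}&
      n^{1/6}\max\sum_{i=0}^{k}\big(B_i(u_{i+1})-B_i(u_i)\big)\\
    &\quad-2rn^{2/3}-2(y-z)n^{1/3},
  \end{aligned}
\end{equation}
where the maximum is over
$2zn^{-1/3}=u_0\le u_1\le\cdots\le u_{k+1}=r+2yn^{-1/3}$. As $n\to\infty$, the
finite-dimensional distributions of the field $\Lcal_n(z;y,r)$, indexed by
$(z,y,r)$, converge to those of $\Lcal(z,0;y,r)$.

\medskip
\noindent\textbf{(II) Skew stationarity} \cite[Lemma~10.2(4)]{DOV}.
For each $r>0$, the law of the process
\[
  R_{y,r}(z)\coloneqq\Lcal(z,0;y,r)+\frac{(z-y)^2}{r},\qquad z\in\R,
\]
does not depend on $y$.

\medskip
\noindent\textbf{(III) One-point law} \cite{Johansson,MQR}.
For all $r>0$ and $y\in\R$, the height $\h(r,y)$ has the law of $r^{1/3}\zeta$,
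where $2^{2/3}\zeta$ has the GOE Tracy--Widom distribution. The upper and lower
tails of that distribution are $\exp\{-(\frac23+o(1))u^{3/2}\}$ and
$\exp\{-(\frac1{24}+o(1))u^3\}$, respectively \cite[Theorem~1.3]{RRV}. The
corresponding constants for $\zeta$ are $\frac43$ and $\frac16$, so there is a
universal $C_0$ with
\begin{equation}\label{E:tail}
  \Prob(|\zeta|\ge u)\le C_0\exp\{-u^{3/2}\},\qquad u\ge0.
\end{equation}

\medskip
We also use two classical tools. \emph{Harris's inequality} (see \cite{Harris}
and \cite[Theorem~2.1]{EPW}) says that two bounded, coordinatewise nondecreasing
functions of finitely many independent real random variables have nonnegative
covariance. Hence a nondecreasing and a nonincreasing function have nonpositive
covariance. \emph{Hoeffding's identity} \cite[Lemma~2]{Lehmann} says that, for
square-integrable $X$ and $Y$,
\begin{equation}\label{E:Hoeffding}
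  \Cov(X,Y)=\iint_{\R^2}\Cov(\one_{\{X>a\}},\one_{\{Y>b\}})\dd a\dd b.
\end{equation}

\section{Decoupling by path exchange}\label{S:decoupling}

We first prove \eqref{E:key} on a finite graph. All paths are directed, and the
weight $w(\pi)$ of a path $\pi$ is the sum of the weights of its edges.

\begin{lemma}\label{L:graph}
  Consider a finite directed acyclic graph with independent real edge weights,
  some of which may be constant. Let $S$ be a nonempty set of vertices, and let
  $p,q$ be vertices that can be reached from every vertex of $S$. Write $T(z,v)$
  for the largest weight of a path from $z$ to $v$. Then \eqref{E:key} holds for
  all $a,b\in\R$ with $(F,G,M)$ replaced by
  \[
    \Big(\max_{z\in S}T(z,p),\ \max_{z\in S}T(z,q),\
    \max_{z\in S}\{T(z,p)+T(z,q)\}\Big).
  \]
\end{lemma}

\begin{proof}
  In this proof, $(F,G,M)$ denotes the displayed triple. Both $F$ and $G$ are
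  nondecreasing in the weights, so the lower bound is Harris's inequality.

  For the upper bound, list the paths from $S$ to $q$ in a deterministic order
  $\gamma_1,\ldots,\gamma_m$. Let $E_j$ be the event that $w(\gamma_j)>b$ and
  $w(\gamma_i)\le b$ for all $i<j$. These events partition $\{G>b\}$. Let
  $A_j\subset\{F>a\}$ be the event that some path from $S$ to $p$ has weight
  greater than $a$ and shares no edge with $\gamma_j$.

  Condition on the weights of the edges of $\gamma_j$. This does not change the
  probability of $A_j$. As functions of the remaining weights, $\one_{A_j}$ is
  nondecreasing and $\one_{E_j}$ is nonincreasing. Applying Harris's inequality
  and then averaging over the weights of $\gamma_j$, we get
  \begin{equation}\label{E:disjoint}
    \Prob(A_j\cap E_j)\le\Prob(A_j)\Prob(E_j)\le\Prob(F>a)\Prob(E_j).
  \end{equation}

  Now suppose that $\{F>a\}$ and $E_j$ occur but $A_j$ does not. Then there is a
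  path $\pi$ from $S$ to $p$ with $w(\pi)>a$, and it has a vertex $v$ in common
  with $\gamma_j$. Cut $\pi$ and $\gamma_j$ at $v$. Choose the heavier of the
  two initial pieces (either one in case of a tie), and let $z\in S$ be its
  starting point. Using this piece in both paths lowers neither weight. Hence
  $T(z,p)>a$ and $T(z,q)>b$, and so $M>a+b$. Together with \eqref{E:disjoint},
  this gives
  \[
    \Prob(\{F>a\}\cap E_j)
    \le\Prob(F>a)\Prob(E_j)+\Prob(\{M>a+b\}\cap E_j).
  \]
  Summing over $j$ proves the lemma.
\end{proof}

Inequality \eqref{E:disjoint} takes the place of the BK inequality. Ordering the
events and applying Harris's inequality conditionally is a standard argument,
familiar from the proof of Janson's inequality in \cite{BS}.

\begin{proposition}\label{P:decoupling}
  The variables $F,G,M$ in \eqref{E:FGM} satisfy \eqref{E:key} for all
  $a,b\in\R$.
\end{proposition}

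\begin{proof}
  Call a random vector in $\R^3$ \emph{good} if it satisfies \eqref{E:key} for
  all $a,b$. A limit in law of good vectors is good. Indeed, the probabilities
  in \eqref{E:key} converge unless $a$, $b$ or $a+b$ is an atom of the
  corresponding limiting coordinate. This excludes only countably many lines in
  the $(a,b)$-plane, and the remaining pairs follow by right-continuity in
  $(a,b)$.

  Fix a finite nonempty set $S\subset\R$, and let $(y,r)$ range over the two
  targets $(x,t)$ and $(0,s)$. Take $n$ so large that
  $2zn^{-1/3}<r+2yn^{-1/3}$ for all $z\in S$ and both targets. Let
  $\Pi\subset\R$ be a finite set containing all these numbers. On the grid
  $\Pi\times\{0,\ldots,\floor{n\max(s,t)}\}$, draw the following edges:
  \begin{itemize}
    \item $(u,i)\to(u',i)$ for consecutive points $u<u'$ of $\Pi$, with weight
      $n^{1/6}(B_i(u')-B_i(u))$;
    \item $(u,i)\to(u,i+1)$, with weight $0$.
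  \end{itemize}
  To account for the centering in \eqref{E:BLPP}, add each $z\in S$ as a new
  vertex, with an edge of weight $2zn^{1/3}$ leading to $(2zn^{-1/3},0)$. Add
  also new vertices $p$ and $q$ for the two targets, each reached from its grid
  point $(r+2yn^{-1/3},\floor{rn})$ by an edge of weight
  $-2rn^{2/3}-2yn^{1/3}$.

  This graph is acyclic and its weights are independent, so the triple in
  Lemma~\ref{L:graph} is good. Moreover, $T(z,p)$ and $T(z,q)$ are
  $\Lcal_n(z;x,t)$ and $\Lcal_n(z;0,s)$ with the points $u_i$ in \eqref{E:BLPP}
  restricted to $\Pi$.

  We now take three limits in turn. First let $\Pi$ increase to a dense set,
  which removes this restriction by the continuity of the $B_i$. Next let
  $n\to\infty$. By (I), the triple \eqref{E:FGM} with $z$ restricted to $S$ is
  good. Finally let $S$ increase to $\Q$. By the continuity of $\Lcal$, the
  triple converges almost surely to $(F,G,M)$, which is finite by (III) and
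  $M\le F+G$. Thus $(F,G,M)$ is good.
\end{proof}

\section{Cost of a common starting point}\label{S:cost}

We turn to \eqref{E:cost}, which follows from skew stationarity by completing a
square.

\begin{proposition}\label{P:cost}
  Let $F,G,M$ be as in \eqref{E:FGM}, and put $\Delta\coloneqq x^2/(s+t)$. There
  are random variables $F'\overset{\mathrm d}=F$ and $G'\overset{\mathrm d}=G$
  such that $M\le F'+G'-\Delta$. In particular,
  \begin{equation}\label{E:M-tail}
    \Prob(M>-\Delta/2)\le\Prob(F>\Delta/4)+\Prob(G>\Delta/4).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $r>0$ and $y,\lambda\in\R$, and put $y'=y+\lambda r$. For every $z\in\R$,
  \[
    \Lcal(z,0;y,r)+2\lambda(z-y)-\lambda^2r=R_{y,r}(z)-\frac{(z-y')^2}{r}.
  \]
  By (II), the right-hand side has the same law, as a process in $z$, as
  $\Lcal(z,0;y',r)$. By (III), its supremum therefore has the law of
  $r^{1/3}\zeta$, whatever the values of $y$ and $\lambda$. Using the slopes
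  $-\lambda$ and $\lambda$, we see that
  \begin{align*}
    F'&\coloneqq\sup_{z\in\R}\{\Lcal(z,0;x,t)-2\lambda(z-x)-\lambda^2t\},\\
    G'&\coloneqq\sup_{z\in\R}\{\Lcal(z,0;0,s)+2\lambda z-\lambda^2s\}
  \end{align*}
  have the laws of $F$ and $G$, respectively. When the two expressions in braces
  are added at the same $z$, the terms linear in $z$ cancel. Hence
  \[
    M+2\lambda x-\lambda^2(s+t)\le F'+G'.
  \]
  The choice $\lambda=x/(s+t)$ gives $M+\Delta\le F'+G'$. If $M>-\Delta/2$, then
  at least one of $F'$ and $G'$ exceeds $\Delta/4$, and \eqref{E:M-tail} follows
  by a union bound.
\end{proof}

\section{The two-time covariance bound}\label{S:proof}

It remains to integrate \eqref{E:key}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Recall that $F=\h(t,x)$, $G=\h(s,0)$ and $\Delta=x^2/(s+t)$. Put
  \[
    D(a,b)\coloneqq\Cov(\one_{\{F>a\}},\one_{\{G>b\}}).
  \]
  Proposition~\ref{P:decoupling} gives $D\ge0$, so $\Cov(F,G)\ge0$ by
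  \eqref{E:Hoeffding}.

  Any two events $A,A'$ satisfy
  $|\Cov(\one_A,\one_{A'})|\le\min\{\Prob(A),\Prob(A^c)\}$. Therefore
  \begin{equation}\label{E:marginal}
    D(a,b)\le\Prob(|F|\ge|a|)\qquad\text{and}\qquad
    D(a,b)\le\Prob(|G|\ge|b|).
  \end{equation}
  We claim that also, for all $a,b\in\R$,
  \begin{equation}\label{E:uniform}
    D(a,b)\le\varepsilon
    \coloneqq\Prob(|F|\ge\Delta/4)+\Prob(|G|\ge\Delta/4).
  \end{equation}
  If $|a|\ge\Delta/4$ or $|b|\ge\Delta/4$, this follows from \eqref{E:marginal}.
  Otherwise $a+b>-\Delta/2$, and Propositions~\ref{P:decoupling}
  and~\ref{P:cost} give $D(a,b)\le\Prob(M>-\Delta/2)\le\varepsilon$.

  Bound $D$ by the geometric mean of the three upper bounds in
  \eqref{E:marginal} and \eqref{E:uniform}. Then \eqref{E:Hoeffding} and (III)
  yield
  \begin{align*}
    \Cov(F,G)
    &\le\varepsilon^{1/3}\int_\R\Prob(|F|\ge|a|)^{1/3}\dd a
      \int_\R\Prob(|G|\ge|b|)^{1/3}\dd b\\
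    &=\varepsilon^{1/3}(st)^{1/3}
      \left(\int_\R\Prob(|\zeta|\ge|u|)^{1/3}\dd u\right)^2.
  \end{align*}
  The last integral is a finite universal constant by \eqref{E:tail}. Since $s$
  and $t$ are both at most $s+t$, the same tail bound gives
  \[
    \varepsilon\le2C_0\exp\left\{-\frac{(\Delta/4)^{3/2}}{(s+t)^{1/2}}\right\}
    =2C_0\exp\left\{-\frac{|x|^3}{8(s+t)^2}\right\}.
  \]
  The last two displays prove \eqref{E:main}.
\end{proof}

\end{document}
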